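\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
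\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{mod}

\begin{document}
\title{Real Objects of the Coherent Satake Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Williams proved that the coherent Satake category of $GL_n$ is a monoidal categorification of a quantum cluster algebra, so that every cluster monomial is the class of a real simple perverse coherent sheaf. We prove the converse for $GL_3$: every real simple object is a cluster monomial, and the prime ones are the cluster variables. The quiver involved is wild and is not mutation equivalent to an acyclic quiver. The proof first passes from real objects to rigid complexes over a Jacobian algebra by counting points, and then performs a descent using holomorphic triples on $\P^1$.
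\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cC_n$ be the coherent Satake category of $GL_n$. Its objects are the $GL_n(\cO)\rtimes\Gm$-equivariant perverse coherent sheaves on the affine Grassmannian, and its product is convolution. Cautis and Williams \cite{CW} identified its Grothendieck ring $K_n$ with a quantum cluster algebra. They proved that each quantum cluster monomial is the class of a real simple object, meaning one whose convolution square is simple.

Their theorem constructs real objects, but does not say whether there are any others. The original definition of monoidal categorification, due to Hernandez and Leclerc \cite{HL}, requires that there be none. In this paper we establish this stronger form of the theorem for $GL_3$.

\subsection*{Real objects and cluster monomials}
Throughout, objects are considered up to grading shift, and frozen variables may appear in cluster monomials with negative exponents. A noninvertible simple object is \emph{prime} if it is not a product of two noninvertible objects.

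\begin{Theorem}[c.f. Corollary \ref{cor:reduction}, Theorem \ref{thm:main}]\label{thm:intro}
Let $n\le 3$. Then $\cC_n$ is a monoidal categorification of $K_n$ in the sense of Hernandez and Leclerc. That is,
\begin{enumerate}
\item a simple object is real if and only if its class is a cluster monomial,
\item the real prime objects are, up to invertible factors, exactly the unfrozen cluster variables, and
\item any finite collection of pairwise commuting real simple objects consists of monomials in a single cluster.
\end{enumerate}
\end{Theorem}

There is also a consequence in every rank. Let $\cP_{k,\ell}$ denote the simple object given by the line bundle $\cO(\ell)$ on the $k$th minuscule orbit.

\begin{Corollary}\label{cor:intro}
Let $n\geq 3$. A real simple subquotient of a convolution of sheaves $\cP_{1,\ell}$, with $\ell$ ranging over six consecutive integers, is a cluster monomial.
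\end{Corollary}

\subsection*{Relation to earlier work}
Finkelberg and Fujita \cite{FF} showed that the simple objects of $\cC_n$ give the dual canonical basis of the unipotent cell of $LSL_2$ attached to $(s_0s_1)^n$. Theorem \ref{thm:intro} is thus an instance of the conjecture that real elements of the dual canonical basis are cluster monomials.

The closest earlier result is due to Sakamoto \cite{Sak}. He proves this conjecture for the categories arising from quiver Hecke and quantum affine algebras whenever the cluster algebra is of acyclic type. Together with \cite{FF} this covers $n\le2$, so the new case of Theorem \ref{thm:intro} is $n=3$. Here the quiver is an oriented $4$-cycle with multiplicities $(2,1,2,1)$. It is mutation infinite and not of acyclic type (Remark \ref{rem:acyclic}). In particular, the connectedness of the cluster complex of a hereditary algebra \cite{BMRRT,Hub} does not apply to it.

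\subsection*{From real objects to rigid complexes}
Let $J_n$ be the algebra whose modules are the graded $\C[x_1,x_2,z]$-modules supported in degrees $1,\dots,2n-2$, where $\deg x_i=1$ and $\deg z=-2$. The classes of its rigid two-term complexes of projectives span a fan $\Sigma(J_n)$. The first step, valid for all $n$, is to show that the $g$-vector of a real object lies in this fan (Theorem \ref{thm:rigid}).

The degrees and $r$-matrix estimates used here follow \cite{KK,KKOP,Cao,Sak}. We feed them into the relation between a line operator and the Donaldson--Thomas series which appears in physics in \cite{CGS}. The series is studied by the Hall algebra methods of \cite{Rei,KS,ER}, and by a weight one torus action as in \cite{BBS}.

\subsection*{Descent on $\P^1$}
The second step is to show, for $n=3$, that the cones so obtained come from clusters. After twisting by $\cO(r)$ with $r\gg0$, the relevant complexes become short exact sequences of vector bundles on $\P^1$. We prove that an indecomposable rigid sequence with nonzero end terms is compatible with one of smaller rank (Proposition \ref{prop:descent}).

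The model for this descent is the argument for hereditary algebras in \cite{Hub}, which compares the neighbors of an exceptional module inside a Kronecker subcategory. Our category has global dimension two, and the new point is the construction of such a subcategory from the Serre functor. We also use the vanishing of $\Ext^2$ between semistable triples, which goes back to \cite{BGG}.

\subsection*{Beyond $GL_3$}
One would like Theorem \ref{thm:intro} for all $n$. We have not been able to prove or disprove this for $n\ge4$. Corollary \ref{cor:reduction} reduces it to the connectedness of $\Sigma(J_n)$. However, our descent depends on the categories of semistable modules being hereditary, and we only have this for $n\le3$.

\section{Degrees of simple objects}\label{sec:degrees}

In this section $n$ is arbitrary and $m=2n-2$. We recall what we need from \cite{CW}, and then compare the Laurent expansions of a simple object in two particular clusters.

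\subsection{Recollections}
The category $\cC_n$ is rigid and of finite length. Its renormalized $r$-matrices attach an integer $\La(M,N)$ to each pair of nonzero objects. The following properties are in \cite[Sections 4.1--4.3, 5.3]{CW}, where they are adapted from \cite{KKKO}.
\begin{itemize}
\item[(R1)] $\La(M,N)+\La(N,M)\ge0$. If $M,N$ are simple and one is real, equality holds if and only if they commute. In that case $M*N$ is simple and $[M][N]=q^{-\La(M,N)}[N][M]$. A product of pairwise commuting real simples is real and simple.
\item[(R2)] $\La$ does not increase when either argument is replaced by a subquotient. It is additive under convolution in one argument when the other argument is simple.
\item[(R3)] If $M,N$ are simple and one is real, then $M*N$ has a simple socle and a simple head $M\hd N$, each of multiplicity one. If $M$ is real and does not commute with $N$, then $\La(M\hd N,M)<\La(N,M)$.
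\item[(R4)] If $L,M,N$ are simple and $L$ is real and commutes with $M$, then $\La(L,M\hd N)=\La(L,M*N)$ and $\La(N\hd M,L)=\La(N*M,L)$.
\end{itemize}

The object $\cP_{0,\ell}$ is the unit, and $\cP_{n,\ell}$ is a monomial in the frozen variables. Up to invertible factors, the objects $\cP_{k,\ell},\cP_{k,\ell+1}$ with $1\le k\le n$ form a cluster for each $\ell$. Up to shifts there are exact sequences
\begin{equation}\label{eq:Q}
0\to\cP_{k-1,\ell}*\cP_{k+1,\ell}\to\cP_{k,\ell+1}*\cP_{k,\ell-1}\to\cP_{k,\ell}*\cP_{k,\ell}\to0,
\end{equation}
the first term being zero if $k=n$. See \cite[Sections 2.4, 6.1]{CW}.

For $1\le b\le d\le2n$ of the same parity, put
\[
D[b,d]=\cP_{1+(d-b)/2,\ n+1-(b+d)/2},
\]
and let $D[b+2,b]$ be the unit. These objects are invariant under the bar involution. They contain two clusters $X$ and $X'$ \cite[Section 6.1]{CW}. The first is given by $X_j=D[b,j]$ with $b\in\{1,2\}$. The second is given by $X'_j=D[j+2,d]$ with $d\in\{2n-1,2n\}$ for $j\le m$, and by $X'_j=X_j$ for the frozen indices $j=2n-1,2n$.

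Given a cluster $Y$ and $v\in\Z^{2n}$, we write $Y^v$ for the bar-invariant Laurent monomial, and also for the corresponding object if $v\in\N^{2n}$. We let $\omega_Y$ be the skew form with $\omega_Y(e_i,e_j)=\La(Y_i,Y_j)$, so that $Y^uY^v=q^{-\omega_Y(u,v)/2}Y^{u+v}$. We write $\omega$ for $\omega_X$. If $X_i=\cP_{k_i,\ell_i}$, then
\[
\omega(e_i,e_j)=2\min(k_i,k_j)(\ell_i-\ell_j)
\]
by \cite[Section 6.1]{CW} (see also \cite{FF}). The columns of the exchange matrix of $X$ are
\[
\beta_j=e_{j-2}-2e_{j-1}+2e_{j+1}-e_{j+2}\qquad(1\le j\le m),
\]
where $e_0=e_{-1}=0$. For $d\in\Z^m$ put $\beta(d)=\sum d_j\beta_j$ and $y^d=X^{\beta(d)}$. Let $\bar h\in\Z^m$ denote the unfrozen part of $h\in\Z^{2n}$. A direct check gives
\begin{equation}\label{eq:compat}
\omega(h,\beta(d))=2\,\bar h\cdot d,\qquad y^dX^h=q^{2\bar h\cdot d}X^hy^d.
\end{equation}
The form $\omega$ is nondegenerate, by \eqref{eq:compat} and because $\omega(e_{2n-1},e_{2n})\ne0$.

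\subsection{Degrees}
The next two lemmas transcribe arguments of \cite{KK}; for part (b) compare \cite{Cao,Sak}.

\begin{Lemma}\label{lem:degree}
Let $N$ be simple, $Y$ a cluster, and $[N]=\sum c_vY^v$ the Laurent expansion.
\begin{enumerate}
\item[(a)] We have $c_v\in\N[q^{\pm1/2}]$. There are exponents $g_Y(N)$ and $g^\circ_Y(N)$, whose coefficients are powers of $q^{1/2}$, such that for all $i$ and all $v$ with $c_v\neq0$
\begin{align*}
\La(N,Y_i)&=\omega_Y(g_Y(N),e_i)\ge\omega_Y(v,e_i),\\
\La(Y_i,N)&=\omega_Y(e_i,g_Y^\circ(N))\ge\omega_Y(e_i,v).
\end{align*}
\item[(b)] If $M$ is simple and $c_v\ne0$, then $\La(M,N)\ge\omega_Y(g_Y(M),v)$ and $\La(N,M)\ge\omega_Y(v,g_Y^\circ(M))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $u\in\N^{2n}$ large. Then $[N*Y^u]$ is a combination of the cluster monomials $Y^{u+v}$, which are therefore its composition factors. Write its head as $Y^{u+g_Y(N)}$, and the head of $Y^u*N$ as $Y^{u+g_Y^\circ(N)}$. Part (a) now follows from (R2)--(R4). For (b), note that
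\[
\La(M,N)+\La(M,Y^u)=\La(M,N*Y^u)\ge\La(M,Y^{u+v}),
\]
and similarly on the other side.
\end{proof}

We call $g(N):=g_X(N)$ the \emph{degree} of $N$, and write $\bar g(N)$ for its unfrozen part.

\begin{Lemma}\label{lem:pointed}
After a grading shift, $[N]=X^{g(N)}F_N$, where $F_N$ is a polynomial in the $y^d$, $d\in\N^m$, with constant term $1$. A simple object is determined by its degree.
\end{Lemma}

\begin{proof}
Invertible objects commute with $N$, so the inequalities of Lemma \ref{lem:degree}(a) are equalities for frozen $i$. By \eqref{eq:compat} and nondegeneracy, each exponent has the form $g(N)+\beta(d)$ with $d\ge0$. The vector $d$ is integral, since $\beta_j$ is $-e_{j+2}$ plus terms of smaller index.

If $g(N)=g(N')$, then $N*X^u$ and $N'*X^u$ have the same head $H$ for $u$ large. By adjunction $N$ and $N'$ both embed in the product of $H$ with a dual of $X^u$. This product has a simple socle by (R3).
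\end{proof}

In particular, the degree of a cluster monomial is its $g$-vector.

\subsection{A product of quantum dilogarithms}
Let
\[
\E(t)=\sum_{k\ge0}\frac{q^{-k^2}\,t^k}{(1-q^{-2})(1-q^{-4})\cdots(1-q^{-2k})}.
\]
It satisfies $\E(q^2t)=(1+qt)\E(t)$, and replacing $q$ by $q^{-1}$ inverts it. Hence by \eqref{eq:compat}
\begin{equation}\label{eq:conj}
\E(y^s)^{-1}X^h\,\E(y^s)=X^h+X^{h+\beta(s)}\qquad\text{if }\bar h\cdot s=-1.
\end{equation}

A \emph{segment} is a subset $s=[b,d]=\{b,b+2,\dots,d\}$ of $\{1,\dots,m\}$, which we identify with its indicator vector. Its \emph{level} is $b+d$. For all $b,d$ as above put $h[b,d]=e_d-e_{b-2}$. Since a segment is symmetric about its midpoint, the pairing of $\overline{h[b,d]}$ with a segment $s$ of level $p$ has the following values.
\begin{enumerate}
\item[(i)] It is $0$ if $p=b+d-2$. It is also $0$ if $b\le2$ and $p\le b+d-2$, or if $d>m$ and $p\ge b+d-2$.
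\item[(ii)] If $p=b+d-4$, it is $-1$ for $s=[b-2,d-2]$ and $0$ otherwise.
\end{enumerate}
Moreover
\begin{equation}\label{eq:betaseg}
\beta([b,d])=2h[b+1,d+1]-h[b,d+2]-h[b+2,d].
\end{equation}
By (i) and \eqref{eq:betaseg}, the $y^s$ of a given level commute. Let $A$ be the product of the $\E(y^s)$ over all segments, with levels decreasing from left to right.

The next statement is a case of the standard description of a mutation sequence by quantum dilogarithms \cite{Kel}. We include a direct proof.

\begin{Proposition}\label{prop:A}
We have $A[X'_j]A^{-1}=X^{g'_j}$, where $\bar g'_j=-e_j$ for $j\le m$ and $g'_j=e_j$ for $j>m$.
\end{Proposition}

\begin{proof}
Let $A_p$ be the product of the factors of level at most $p$. We claim that
\[
A_p[D[b,d]]A_p^{-1}=X^{h[b,d]}\qquad\text{for }p=b+d-4\text{ and }p=b+d-2.
\]
By (i) the two cases are equivalent, they hold for $b\le2$, and they imply the Proposition.

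We induct on $b+d$. Let $s=[b,d]$ be a segment and put $h=h[b+2,d+2]$. By \eqref{eq:Q},
\[
[D[b,d]]\,[D[b+2,d+2]]=q^{c}\,[D[b,d+2]]\,[D[b+2,d]]+q^{c'}[D[b+1,d+1]]^2
\]
for some $c,c'$. Conjugate by $A_{b+d-2}$. By induction and \eqref{eq:betaseg}, the conjugate of $[D[b+2,d+2]]$ is a combination of $X^h$ and $X^{h+\beta(s)}$ whose coefficients are powers of $q^{1/2}$.

The bar involution inverts $A_{b+d-2}$, so it commutes with this conjugation. Both coefficients are therefore $1$. Now (ii) and \eqref{eq:conj} give the claim for $D[b+2,d+2]$ with $p=b+d$.
\end{proof}

Thus conjugation by $A$ takes the $X'$-expansion of a simple object $N$ to a Laurent polynomial in $X$, by a monomial substitution identifying $\omega_{X'}$ with $\omega$. Since $A$ has constant term $1$, we get
\[
A[N]A^{-1}=X^{g(N)}\widetilde F_N,
\]
where $\widetilde F_N$ is a polynomial in the $y^d$, $d\in\N^m$, with constant term $1$. Let $\sigma_h$ be the automorphism $y^d\mapsto q^{2\bar h\cdot d}y^d$. Comparing with Lemma \ref{lem:pointed} gives
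\begin{equation}\label{eq:intertwine}
\sigma_{g(N)}(A)\,F_N=\widetilde F_N\,A.
\end{equation}

\begin{Corollary}\label{cor:ineq}
For simple objects $M$ and $N$ we have
\begin{align*}
\La(M,N)&\ge\omega(g(M),g(N))+2\,\bar g(M)\cdot d&&\text{for }d\in\supp F_N,\\
\La(N,M)&\ge\omega(g(N),g(M))-2\,\bar g(M)\cdot d&&\text{for }d\in\supp\widetilde F_N.
\end{align*}
\end{Corollary}

\begin{proof}
The first inequality is Lemma \ref{lem:degree}(b) for $X$. For $j\le m$ we have $\omega(g'_j,\beta(d))=-2d_j$. Hence the monomial substitution takes $g^\circ_{X'}(M)$ to $g(M)$, and the second inequality is Lemma \ref{lem:degree}(b) for $X'$.
\end{proof}

\section{Real objects and rigid complexes}\label{sec:rigid}

We keep $n$ arbitrary. Our goal is to read off from \eqref{eq:intertwine} that the degree of a real object is the class of a rigid complex over $J_n$.

\subsection{Stability and the $g$-vector fan}
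Let $\Gamma$ be a finite-dimensional $\C$-algebra with $m$ simple modules. A vector $\theta\in\R^m$ is a linear form on dimension vectors. A module $V$ is $\theta$-\emph{semistable} if $\theta(V)=0$ and $\theta(V')\le0$ for all submodules $V'$. Such modules form an abelian extension-closed subcategory $\cW_\theta$. We say $\theta$ \emph{lies on a wall} if $\cW_\theta\ne0$.

A two-term complex of projectives $U$ is \emph{rigid} (or presilting) if $\Hom(U,U[1])=0$. Its class is $[U^0]-[U^{-1}]\in\Z^m$, and its cone is spanned by the classes of its summands. We use the following facts.
\begin{itemize}
\item[(T1)] The cones of rigid complexes form a simplicial fan $\Sigma(\Gamma)$, whose maximal cones are spanned by bases of $\Z^m$. A minimal rigid complex has no summand common to its two terms \cite{AIR,DIJ}.
\item[(T2)] The interior of a maximal cone meets no wall, and any connected open set meeting no wall lies in a maximal cone. If $\theta$ is in the relative interior of the cone of $U$, then $\cW_\theta=\{V:\RHom(U,V)=0\}$ \cite{BST,Yur,Asa}.
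\item[(T3)] If this $U$ has $k$ distinct indecomposable summands, then $\cW_\theta\cong\Mod\Gamma_U$ for a finite-dimensional algebra $\Gamma_U$ with $m-k$ simples. Restriction of linear forms identifies the link of the cone of $U$ with $\Sigma(\Gamma_U)$ \cite{Jas,Asa}.
\item[(T4)] Call a fan \emph{connected} if any two maximal cones are joined by a sequence of maximal cones, consecutive ones sharing a facet. If $\Gamma$ is hereditary, then $\Sigma(\Gamma)$ is connected \cite{BMRRT,Hub}.
\end{itemize}

The algebra $J_n$ is the Jacobian algebra of the quiver with arrows $x_1,x_2:j\to j+1$ and $z:j+2\to j$, with potential $W=\operatorname{tr}z[x_1,x_2]$. This is the unfrozen quiver of the cluster $X$.

The algebra $J_n$ is finite-dimensional. Modulo commutators, any cycle in $J_n$ can be slid down to the vertex $1$, where it vanishes. So $W$ is a rigid potential, and hence nondegenerate \cite{DWZ}. The theory of the associated cluster category \cite{Ami,KY,Pla,IY,AIR}, together with (T4), then gives the following.
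\begin{itemize}
\item[(T5)] The cones spanned by the $g$-vectors of clusters, which we call \emph{cluster cones}, form one connected component of the maximal cones of $\Sigma(J_n)$. If the unfrozen quiver of a cluster becomes acyclic on deleting a variable, then the link of the ray of that variable is connected.
\end{itemize}

\subsection{Counting points}
Let $\F$ be a finite field and $\psi$ a nontrivial additive character. In this subsection we specialize $q$ to $\sqrt{|\F|}$. A \emph{representation} means a representation of the quiver over $\F$, with no relations imposed. The Euler form is
\[
\chi(d,e)=\sum d_je_j-2\sum d_je_{j+1}-\sum d_{j+2}e_j,
\]
and \eqref{eq:compat} gives $y^dy^e=q^{\chi(d,e)-\chi(e,d)}y^{d+e}$. For a class $\mathcal S$ of representations put
\[
I(\mathcal S)=\sum_{V\in\mathcal S/\cong}\frac{q^{\chi(V,V)}\,\psi(W(V))}{|\Aut V|}\,y^{\dim V}.
\]

\begin{Lemma}\label{lem:count}
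The series $A$ is the value of $I$ on the class of all representations.
\end{Lemma}

\begin{proof}
For graded $\F[z]$-modules $Z,Z'$ of dimension vectors $d,e$, let $h_k(Z,Z')$ be the dimension of the space of homomorphisms of degree $k$. The map $f\mapsto[z,f]$ and the trace pairing show that
\[
\sum d_je_{j+k}-\sum d_{j+2}e_{j+k}=h_k(Z,Z')-h_{2-k}(Z',Z).
\]
Put $\kappa=h_0-2h_1+h_2$. The cases $k=0,1$ give
\begin{align*}
\chi(d,d)+2\sum d_jd_{j+1}&=h_0(Z,Z)-h_2(Z,Z),\\
\chi(d,e)-\chi(e,d)&=\kappa(Z,Z')-\kappa(Z',Z).
\end{align*}

The sum of $\psi(W)$ over $x_2$ is $q^{2\sum d_jd_{j+1}}$ if $[z,x_1]=0$, and is zero otherwise. For a given $Z$ there are $q^{2h_1(Z,Z)}$ such $x_1$. The indecomposable $\F[z]$-modules are indexed by segments. If $s$ occurs in $Z$ with multiplicity $m_s$, then
\[
|\Aut Z|=q^{2h_0(Z,Z)}\prod_s\prod_{i\le m_s}(1-q^{-2i}).
\]
So the total is
\[
\sum_Z\frac{q^{-\kappa(Z,Z)}\,y^{\dim Z}}{\prod_s\prod_{i\le m_s}(1-q^{-2i})}.
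\]

Now $h_k([b,d],[b',d'])$ is $1$ if $b+k\le b'\le d+k\le d'$ and $b+k\equiv b'$ modulo $2$, and is $0$ otherwise. Thus $\kappa(s,s)=1$, and for $s\ne t$ we have $\kappa(s,t)=0$ unless $s$ has smaller level than $t$. It follows that the total is the expansion of the ordered product $A$.
\end{proof}

Fix $\theta\in\R^m$. Any series in the $y^d$ with constant term $1$ factors uniquely as a product of three such series, whose nonconstant terms have $\theta(d)>0$, $\theta(d)=0$ and $\theta(d)<0$ respectively. This is seen by induction on the total degree. We write the factorization of $A$, for generic $q$, as $A=A^>_\theta A^0_\theta A^<_\theta$.

\begin{Proposition}\label{prop:nonzero}
If $\theta\in\Z^m$ lies on a wall for $J_n$, then $A^0_\theta\ne1$.
\end{Proposition}

\begin{proof}
Let $d\ne0$ be the dimension vector of a $\theta$-semistable $J_n$-module. Semistable $J_n$-modules of dimension $d$ form a scheme of finite type over $\Z$. So one exists over some finite field $\F$, which we now fix.

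Since $W$ is additive on short exact sequences, Reineke's argument \cite{Rei} applies to $I$. The Harder--Narasimhan filtration and Lemma \ref{lem:count} then show that $A^0_\theta$ specializes to the value of $I$ on the $\theta$-semistable representations.

For $e$ with $\theta(e)=0$, consider pairs $(V,\varphi)$ as follows. The representation $V$ is semistable of dimension $e$, and $\varphi:\bigoplus_j\F^{d_j}\to V$ is a graded linear map whose image lies in no proper subrepresentation on which $\theta$ vanishes. Such pairs have no automorphisms. Their moduli space $\cN_e$ is smooth, and is projective over the affine quotient of the space of representations \cite{ER}.

For an arbitrary $\varphi$ there is a smallest semistable subrepresentation containing its image. This gives
\[
\sigma_d(A^0_\theta)=\Big(\sum_e q^{\chi(e,e)}\,c_e\,y^e\Big)A^0_\theta,\qquad c_e=\sum_{p\in\cN_e(\F)}\psi(W(p)).
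\]
So it suffices to show that $c_d\ne0$.

Let $\Gm$ act on $\cN_d$ by scaling $z$. Limits at $0$ exist on the affine quotient, hence on $\cN_d$. By the Bia\l ynicki-Birula decomposition, the points with a given limit $p$ form an affine space on which $\Gm$ acts linearly with positive weights. As $W$ has weight one, it is a linear function on this space. The contribution of the space to $c_d$ is therefore nonnegative, and it is positive if $p$ is a critical point of $W$.

The critical points of $W$ are the pairs in which $V$ is a $J_n$-module. One exists by our choice of $\F$, taking $\varphi$ to be an isomorphism. Its limit is a fixed critical point, so $c_d>0$.
\end{proof}

\subsection{Degrees of real objects}

\begin{Theorem}\label{thm:rigid}
If $M\in\cC_n$ is real and simple, then $\bar g(M)$ lies in a cone of $\Sigma(J_n)$.
\end{Theorem}

\begin{proof}
Put $g=g(M)$. For $1\le i\le m$, the object $M^k\hd X_i$ has degree $kg+e_i$ by (R4). By (R3) we have $M^{k+1}\hd X_i\cong M\hd(M^k\hd X_i)$. By (R3) and (R4), passing from $k$ to $k+1$ strictly decreases the nonnegative integer
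\[
\La(M,M^k\hd X_i)+\La(M^k\hd X_i,M)
\]
until it is zero. Fix $k$ so that all the $N_i:=M^k\hd X_i$ commute with $M$. Put $N_0=M$ and $h_i=g(N_i)$.

Taking $d=0$ in Corollary \ref{cor:ineq} and using (R1), we get $\La(N_i,M)=\omega(h_i,g)$ for all $i$. For $j\ge1$ it follows that
\[
\La(N_i,N_j)\le k\La(N_i,M)+\La(N_i,X_j)=\omega(h_i,h_j).
\]
Thus $\La(N_i,N_j)\le\omega(h_i,h_j)$ for all $0\le i,j\le m$. By Corollary \ref{cor:ineq}, each $\bar h_i$ is nonpositive on $\supp F_{N_j}$ and nonnegative on $\supp\widetilde F_{N_j}$.

The $\bar h_i$ span $\R^m$. Let $C$ be the interior of the cone they generate, and let $\theta\in C$. Then $\theta$ is negative on the nonconstant terms of $F_{N_j}$ and positive on those of $\widetilde F_{N_j}$. Equation \eqref{eq:intertwine} reads
\[
\sigma_{h_j}(A^>_\theta)\cdot\sigma_{h_j}(A^0_\theta)\cdot\big(\sigma_{h_j}(A^<_\theta)F_{N_j}\big)=\big(\widetilde F_{N_j}A^>_\theta\big)\cdot A^0_\theta\cdot A^<_\theta.
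\]
By uniqueness of the factorization, $A^0_\theta$ is fixed by every $\sigma_{h_j}$. Hence $A^0_\theta=1$.

By Proposition \ref{prop:nonzero}, no integral point of $C$ lies on a wall. The set of $\theta$ for which a given module is semistable is a rational polyhedral cone, so $C$ meets no wall at all. By (T2), the closure of $C$ lies in a maximal cone, and this closure contains $\bar g$.
\end{proof}

\begin{Corollary}\label{cor:reduction}
Suppose the degree of every real simple object of $\cC_n$ has its unfrozen part in a cluster cone. Then statements (1)--(3) of Theorem \ref{thm:intro} hold for $\cC_n$. This is the case if $\Sigma(J_n)$ is connected, and in particular if $n\le2$.
\end{Corollary}

\begin{proof}
By (T1), a real simple object then has the same degree as a cluster monomial. So (1) follows from Lemma \ref{lem:pointed} and \cite{CW}.

Next, suppose a product $M_1*\cdots*M_r$ is a monomial in a cluster $Y$. Each $[M_i]$ is a Laurent polynomial in $Y$ dividing a monomial, so it is a Laurent monomial. Its unfrozen exponents are nonnegative, since otherwise it would not be Laurent in an adjacent cluster. Together with (1) and (R1), this gives (2) and (3).

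The last claim follows from Theorem \ref{thm:rigid}, (T5) and (T4).
\end{proof}

\section{Holomorphic triples}\label{sec:triples}

From now on $n=3$ and $J=J_3$. In this section we describe $\Sigma(J)$ in an asymptotic region by sheaves on $\P^1$, and carry out the descent.

\subsection{Semistable modules}
A $J$-module $V$ restricts to two Kronecker modules
\[
K^-=(V_1\rightrightarrows V_2),\qquad K^+=(V_3\rightrightarrows V_4).
\]
The arrows $z$ form a morphism $z:K^+\to K^-$. The arrows $V_2\rightrightarrows V_3$, subject to $[x_1,x_2]=0$, form a morphism $w:\tau^{-1}K^-\to K^+$. The remaining relations say that the composites of $z$ and $w$ vanish.

Preprojective Kronecker modules correspond to globally generated vector bundles on $\P^1$, via $E\mapsto(H^0(E(-1))\rightrightarrows H^0(E))$. Here $\tau^{-1}$ becomes the twist by $\cO(2)$. So if $K^\pm$ are preprojective, $V$ is the same as a \emph{quadruple}
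\[
E=(E^+,E^-,z,w),\qquad z:E^+\to E^-,\quad w:E^-(2)\to E^+,\quad zw=0,\quad wz=0,
\]
of globally generated bundles. We also consider quadruples of arbitrary coherent sheaves.

For $\theta\in\R^4$ put $a^-=\theta_1+\theta_2$ and $a^+=\theta_3+\theta_4$. When these are nonzero put $s^-=-\theta_2/a^-$ and $s^+=-\theta_4/a^+$. Then
\[
\theta(E)=a^+(\deg E^+-s^+\rk E^+)+a^-(\deg E^--s^-\rk E^-),
\]
and this formula defines semistability for all quadruples. Let $\cR$ be the region where $a^\pm>0$ and $s^\pm>0$.

\begin{Lemma}\label{lem:compare}
Let $\theta\in\cR$. Then $\theta$-semistable $J$-modules are the same as $\theta$-semistable quadruples. If one of them has $z\ne0$ then $s^+\le s^-$, and if one has $w\ne0$ then $s^+\ge s^-+2$.
\end{Lemma}

\begin{proof}
Kronecker modules without preprojective summands form a torsion class which is stable under $\tau^{-1}$. The torsion parts of $K^\pm$ therefore form a submodule of $V$. If it is nonzero then $\theta$ is positive on it. So a semistable module is a quadruple $E$ of globally generated bundles.

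In any quadruple $E'$, the subsheaves generated by global sections form a subquadruple $E'_{\ge0}$. The quotient consists of sums of negative line bundles, so $\theta(E')\le\theta(E'_{\ge0})$, with equality only if $E'=E'_{\ge0}$. If $E'\subset E$ then $E'_{\ge0}$ is a submodule, and so $E$ is semistable as a quadruple.

Conversely, let $E$ be a semistable quadruple. It has no torsion, and $E=E_{\ge0}$ by the above, so it is a module. A submodule has preprojective components. It is thus a quadruple mapping to $E$, whose kernel has no global sections. Then $\theta\le0$ on the kernel and on the image, so the module is semistable.

If $w\ne0$, let $G\subset E^+$ be its image. Then $(G,0)$ is a subquadruple and $(0,G(-2))$ is a quotient. Hence the slope of $G$ satisfies $s^-+2\le\mu(G)\le s^+$. The case of $z$ is the same.
\end{proof}

The involution $(E^+,E^-,z,w)\mapsto(E^-(1),E^+(-1),w,z)$ identifies $\theta$-semistable and $\theta^\dagger$-semistable quadruples. Here $\dagger$ is the linear involution of $\Z^4$ given by
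\[
(a^+,s^+;a^-,s^-)\mapsto(a^-,s^-+1;a^+,s^+-1).
\]

\subsection{Triples}
Let $\bar J=J/(w)$. It is the tensor product of the Kronecker algebra and the path algebra of type $A_2$. Its bounded derived category is thus that of \emph{triples} $E=(E^+\xrightarrow{\phi}E^-)$ of coherent sheaves, where we now write $\phi$ for $z$. The indecomposable projectives are
\[
P_1=(0\to\cO(1)),\quad P_2=(0\to\cO),\quad P_3=(\cO(1)=\cO(1)),\quad P_4=(\cO=\cO).
\]
The Serre functor is the product of those of the two factors:
\begin{equation}\label{eq:serre}
\mathbb S E=\rho E\otimes\cO(-2)[1],\qquad\rho E=(E^-\to\operatorname{cone}\phi).
\end{equation}

For triples of vector bundles, $\RHom(E,F)$ is the hypercohomology of
\[
\cHom(E^+,F^+)\oplus\cHom(E^-,F^-)\to\cHom(E^+,F^-).
\]
The cokernel of this map surjects onto $\cHom(\ker\phi_E,\coker\phi_F)$ with torsion kernel. Hence
\begin{equation}\label{eq:ext}
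\begin{aligned}
\Ext^2(E,F)&\cong\Ext^1(\ker\phi_E,\coker\phi_F),\\
\Ext^1(E,F)&\twoheadrightarrow\Hom(\ker\phi_E,\coker\phi_F).
\end{aligned}
\end{equation}

Let $E$ be a $\theta$-semistable triple with $\theta\in\cR$. Testing on subobjects and quotients with one zero component gives the following bounds.
\begin{itemize}
\item[(S$^+$)] Subsheaves of $\ker\phi$ have slope at most $s^+$, and quotients of $E^+$ have slope at least $s^+$.
\item[(S$^-$)] Subsheaves of $E^-$ have slope at most $s^-$, and quotients of $\coker\phi$ have slope at least $s^-$.
\end{itemize}

\begin{Lemma}\label{lem:hereditary}
Let $\theta\in\cR$ with $s^+<s^-+2$. Then $\cW_\theta$ is the same for $J$ and $\bar J$, and is hereditary. If moreover $s^+\le s^-$, and $E\in\cW_\theta$ has $\Ext^1(E,E)=0$, then $\phi_E$ is injective or surjective.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:compare}. By \eqref{eq:ext} and (S$^\pm$), we have $\Ext^2(E,F)=0$ for $E,F\in\cW_\theta$. Since $\cW_\theta$ is closed under extensions, its own $\Ext^2$ embeds in this group, so it is hereditary.

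If $s^+\le s^-$ and both $\ker\phi_E$ and $\coker\phi_E$ are nonzero, then (S$^\pm$) gives a nonzero map from the first to the second. Now apply \eqref{eq:ext}.
\end{proof}

By an \emph{extension} we mean a triple $Y=(Y'\hookrightarrow Y^\circ)$ in which $Y'$ and $Y''=Y^\circ/Y'$ are vector bundles. It sits in an exact sequence
\[
0\to(Y'=Y')\to Y\to(0\to Y'')\to0.
\]
Put
\[
u_s=(0,0,s+1,-s),\qquad v_s=(s+1,-s,0,0).
\]
For $s\ge0$, these are the classes of the two-term projective resolutions of $(\cO(s+1)=\cO(s+1))$ and of $(0\to\cO(s+1))$. So an extension whose summands of $Y'$ and $Y''$ have positive degree is a two-term complex of projectives, with parameters
\begin{equation}\label{eq:class}
a^+=\rk Y',\quad s^+=\mu(Y')-1,\quad a^-=\rk Y'',\quad s^-=\mu(Y'')-1.
\end{equation}
We put $|\theta|=a^++a^-$, so that the class of $Y$ has $|\theta|=\rk Y^\circ$.

Both $J$ and $\bar J$ have two Kronecker quotients, and extension of scalars preserves rigidity. Hence each cone of either fan projects into a cone of the Kronecker fan, on the coordinates $(1,2)$ and on the coordinates $(3,4)$. The Kronecker fan contains the cones spanned by $(s+1,-s)$ and $(s+2,-s-1)$ for $s\ge0$. None of its cones contains $(1,-1)$.

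A \emph{cell} is a cone spanned by $u_s,u_{s+1},v_t,v_{t+1}$ with $s,t\ge0$. For $\gamma\in\cR$, let $\Box(\gamma)$ be the union of the cells containing $\gamma$. By the above, every cone of $\Sigma(J)$ or $\Sigma(\bar J)$ containing $\gamma$ lies in $\Box(\gamma)$.

A rigid $\bar J$-complex whose class lies in a cell is an extension. Indeed, its summands $P_3,P_4$ form a subcomplex, with quotient formed by the summands $P_1,P_2$. Both are rigid Kronecker complexes, and so resolve vector bundles.

\begin{Lemma}\label{lem:stars}
Let $\gamma\in\cR$ have $s^\pm\ge2$.
\begin{enumerate}
\item[(a)] If $s^+\le s^-$, then $\Sigma(J)$ and $\Sigma(\bar J)$ have the same cones containing $\gamma$.
\item[(b)] The map $\dagger$ takes the cones of $\Sigma(J)$ containing $\gamma$ to those containing $\gamma^\dagger$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The interior of $\Box(\gamma)$ lies in $\cR$, and there we have $s^+<s^-+2$. So by Lemma \ref{lem:hereditary} the two algebras have the same walls in it. By (T2), a maximal cone of one fan which contains $\gamma$ lies in a maximal cone of the other. By symmetry the two cones are equal.

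(b) We have $\Box(\gamma)^\dagger=\Box(\gamma^\dagger)$, and both interiors lie in $\cR$. By Lemma \ref{lem:compare} the map $\dagger$ matches their walls, and we conclude as in (a).
\end{proof}

\subsection{Descent}

\begin{Proposition}\label{prop:descent}
Let $\gamma\in\cR$ be the primitive generator of a ray of $\Sigma(J)$, with $s^\pm\ge3$. Then the link of this ray is connected. Moreover, it contains a ray whose primitive generator $\gamma'$ satisfies $|\gamma'|<|\gamma|$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the link.} By (T3), $\cW_\gamma$ has three simple objects $S_1,S_2,S_3$. At most two simple objects have $z=w=0$, namely $(\cO(s^+),0)$ and $(0,\cO(s^-))$. So by Lemma \ref{lem:compare} either $s^+\le s^-$ or $s^+\ge s^-+2$. Applying $\dagger$, which preserves $|\cdot|$, we may assume $2\le s^+\le s^-$.

By Lemma \ref{lem:stars} we may then work with $\bar J$, and $\gamma$ is the class of an indecomposable rigid extension $U$. By Lemma \ref{lem:hereditary} and (T3), $\cW_\gamma\cong\Mod H$ for a finite-dimensional hereditary algebra $H$. The link is therefore connected by (T4).

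\smallskip
\emph{Step 2: two neighbors.} Simple $H$-modules have no self-extensions. So by Lemma \ref{lem:hereditary} each $\phi_{S_i}$ is injective or surjective. After renumbering, $\phi_{S_2}$ and $\phi_{S_3}$ are both injective or both surjective.

Let $R$ be the basic projective generator of the Serre subcategory of $\cW_\gamma$ generated by $S_2$ and $S_3$. It has two indecomposable summands and satisfies $\Ext^1(R,R)=0$. By the snake lemma, $\phi_R$ is injective or surjective accordingly.

The fan $\Sigma(H)$ has rays generated by the linear forms $S_i\mapsto\pm\delta_{1i}$. By (T3) these correspond to indecomposable extensions $B$ and $C$, such that $B\oplus U$ and $U\oplus C$ are rigid. The objects $B,U,C$ are pairwise nonisomorphic.

The modules $S_2,S_3$ are $\gamma$-stable, and the classes of $B$ and $C$ vanish on them. So they remain semistable when $\gamma$ is perturbed by a small multiple of either class. By (T2),
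\begin{equation}\label{eq:perp}
\RHom(B\oplus U\oplus C,\ R)=0.
\end{equation}

\smallskip
\emph{Step 3: rotating $R$.} We construct a rigid extension $Y$, with two distinct indecomposable summands, for which $\mu(Y')\le\mu(Y'')$.

Suppose $\phi_R$ is surjective. Put $Y=(\ker\phi_R\hookrightarrow R^+)\otimes\cO(2)$. Then $\mathbb SY=R[1]$ by \eqref{eq:serre}, and so \eqref{eq:perp} gives
\[
\RHom(Y,\ B\oplus U\oplus C)=0.
\]
By (S$^+$) we have $\mu(\ker\phi_R)\le s^+\le\mu(R^-)$, since $R^-$ is a quotient of $R^+$.

Suppose instead that $\phi_R$ is injective, with cokernel $Q$. Apply $\RHom(R,-)$ to the sequence
\[
0\to(R^+=R^+)\to R\to(0\to Q)\to0.
\]
By \eqref{eq:ext}, the group $\Ext^1(R,(0\to Q))=\Ext^1(Q,Q)$ is a quotient of $\Ext^1(R,R)=0$. So $Q$ is locally free, and $Y=R\otimes\cO(2)$ is an extension. Now $\mathbb SY=\rho R[1]$, and \eqref{eq:perp} gives
\[
\RHom(Y,\ \rho B\oplus\rho U\oplus\rho C)=0.
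\]
Note that $\rho$ takes an extension $E$ to the triple of bundles $(E^\circ\to E'')$. By (S$^-$) we have $\mu(R^+)\le s^-\le\mu(Q)$, since $R^+$ is a subsheaf of $R^-$.

In both cases $Y'$ and $Y''$ are nonzero, so these slopes make sense. Otherwise $S_2$ and $S_3$ would both have the same one of the forms $(L\to0)$, $(0\to L)$, $(L=L)$, with $L$ a line bundle. The condition $\gamma(S_i)=0$ determines the degree of $L$, so we would have $S_2\cong S_3$.

\smallskip
\emph{Step 4: a Kronecker subcategory.} Let $\hat B,\hat U,\hat C$ denote $B,U,C$ in the surjective case, and $\rho B,\rho U,\rho C$ in the injective case. Twist these three triples and $Y$ by a common large power of $\cO(1)$. The three triples are then $\bar J$-modules. The object $Y$ is a rigid two-term complex, and by \eqref{eq:class} its class $\eta$ lies in $\cR$ and has $s^+\le s^-$.

By (T2), the three modules lie in $\cW_\eta$. By (T3) and Lemma \ref{lem:hereditary}, $\cW_\eta$ is the module category of a hereditary algebra with two simples. It is thus the category of representations of the quiver with two vertices and $r$ parallel arrows.

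Define an additive function $\nu\ge0$ on $\cW_\eta$ by $\nu(E)=\rk E^-$ in the surjective case, and $\nu(E)=\rk E^+$ in the injective case. In both cases its values on $\hat B,\hat U,\hat C$ are the positive integers $\rk B^\circ,\rk U^\circ,\rk C^\circ$.

These three representations are indecomposable and distinct, and $\hat B\oplus\hat U$ and $\hat U\oplus\hat C$ are rigid. This excludes $r=0$. If $r=1$, then $\dim\hat U=\dim\hat B+\dim\hat C$. If $r\ge2$, they are three consecutive preprojective or preinjective representations. Then one of $\dim\hat U-\dim\hat B$ and $\dim\hat U-\dim\hat C$ has both coordinates positive.

In all cases $\min(\nu(\hat B),\nu(\hat C))<\nu(\hat U)=|\gamma|$. So the class of $B$ or of $C$ is the required $\gamma'$.
\end{proof}

\section{Real objects for $GL_3$}\label{sec:GL3}

It remains to move an arbitrary real object into the region studied above, and to identify the objects at which the descent stops.

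\subsection{Twisting}
Write $N(r)$ for the tensor product of $N\in\cC_n$ with the $r$th power of the determinant line bundle on the affine Grassmannian. This bundle is multiplicative under convolution. So $N\mapsto N(1)$ is a monoidal autoequivalence, and it takes $\cP_{k,\ell}$ to $\cP_{k,\ell+1}$.

\begin{Lemma}\label{lem:twist}
For any $n$, twisting permutes the cluster monomials. If $N$ is simple and $P$ is a cluster monomial, then $\La(N(1),P(1))=\La(N,P)$.
\end{Lemma}

\begin{proof}
Up to invertible factors, twisting takes the cluster $\{\cP_{k,0},\cP_{k,1}\}$ to the cluster $\{\cP_{k,1},\cP_{k,2}\}$, and it preserves $q$-commutation relations. As in \eqref{eq:compat}, these relations determine the ratio of the two terms of each exchange relation. At $q=1$ twisting is therefore a quasi-automorphism in the sense of \cite{Fra}, and so permutes the cluster monomials.

By Lemma \ref{lem:degree}(a), $\La(N,P)$ is determined by a Laurent expansion of $[N]$ and the $q$-commutation relations. This gives the second claim.
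\end{proof}

For $n=3$ the cluster $X$ is $(\cP_{1,3},\cP_{1,2},\cP_{2,2},\cP_{2,1},\cP_{3,1},\cP_{3,0})$.

\begin{Lemma}\label{lem:uv}
For $s\ge-1$ we have $\bar g(\cP_{1,s+3})=v_s$ and $\bar g(\cP_{2,s+2})=u_s$.
\end{Lemma}

\begin{proof}
This is clear for $s=-1,0$. The map $d\mapsto\overline{\beta(d)}$ is injective, and for $s\ge0$ we have
\[
v_{s-1}-2u_s=\overline{\beta(0,0,s,s+1)},\qquad u_{s+1}-2v_s=\overline{\beta(s,s+1,0,0)}.
\]
Inductively, Lemma \ref{lem:pointed} then shows that the degree of the middle term of \eqref{eq:Q} is that of $\cP_{k,\ell}^2$. The claim follows, since $u_s$ and $v_s$ are affine in $s$.
\end{proof}

\begin{Lemma}\label{lem:asymptotic}
Let $N\in\cC_3$ be real and simple. There is an integer $p$ such that, for any $k$ and all sufficiently large $r$, the vector $\bar g(N(r))$ satisfies $|\bar g(N(r))|=p$ and is a nonnegative combination of the $u_s$ and $v_s$ with $s\ge k$.
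\end{Lemma}

\begin{proof}
Put $\alpha_i(\ell)=\La(N,\cP_{i,\ell})$ for $0\le i\le3$. Then $\alpha_0=0$ and $\alpha_3$ is affine. For $i=1,2$, (R2) and \eqref{eq:Q} give
\begin{equation}\label{eq:convex}
\alpha_i(\ell+1)+\alpha_i(\ell-1)\ge\max\big(2\alpha_i(\ell),\ \alpha_{i-1}(\ell)+\alpha_{i+1}(\ell)\big).
\end{equation}
In particular $\alpha_i$ is convex.

Let $T$ be the representation $\bigwedge^i(\C^3)^*$, placed at the base point of the affine Grassmannian. On the $i$th minuscule orbit, $\cO(-1)$ is a subbundle of the constant bundle with this fiber. So $\cP_{i,\ell-1}$ is a subobject of $T*\cP_{i,\ell}$, and
\[
\alpha_i(\ell-1)-\alpha_i(\ell)\le\La(N,T).
\]
Being convex and integer valued, $\alpha_i$ is therefore affine for $\ell\ll0$. In that range the function $b_i=2\alpha_i-\alpha_{i-1}-\alpha_{i+1}$ is affine, and it is nonnegative by \eqref{eq:convex}.

By \eqref{eq:compat}, the $j$th coordinate of $2\bar g(N(r))$ is $\omega(g(N(r)),\beta_j)$. Evaluating this with Lemmas \ref{lem:degree}(a) and \ref{lem:twist}, we find for $r\gg0$
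\[
2\,\bar g(N(r))=\big(b_1(2-r),\ -b_1(3-r),\ b_2(1-r),\ -b_2(2-r)\big).
\]
So $a^-$ and $a^+$ are nonnegative and independent of $r$. If $a^\pm>0$, then $s^\pm$ tends to infinity with $r$.

If $a^\pm=0$, the corresponding pair of coordinates is $(c,-c)$ with $c\ge0$. Since $N(r)$ is real, Theorem \ref{thm:rigid} shows that this pair lies in the Kronecker fan. Hence $c=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{Theorem}\label{thm:main}
Statements (1)--(3) of Theorem \ref{thm:intro} hold for $\cC_3$.
\end{Theorem}

\begin{proof}
Call the primitive generator of a ray of $\Sigma(J)$ \emph{good} if every maximal cone containing it is a cluster cone. By (T5), a generator is good if it has connected link and lies in some cluster cone.

The unfrozen quiver of the cluster $\{\cP_{k,\ell},\cP_{k,\ell+1}\}$ is a $4$-cycle, which becomes acyclic on deleting any vertex. So by (T5) and Lemma \ref{lem:uv}, the vectors $u_s$ and $v_s$ are good for $s\ge0$. Moreover, the pairs $u_s,u_{s+1}$ and $v_s,v_{s+1}$ span cones of $\Sigma(J)$.

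We claim that a generator $\gamma$ is good if it is a nonnegative combination of the $u_s$ and $v_s$ with $s\ge|\gamma|+2$. We induct on $|\gamma|$. If $a^+=0$ or $a^-=0$, then $\gamma$ lies in one of the two-dimensional cones just mentioned, so it is some $u_s$ or $v_s$.

Otherwise Proposition \ref{prop:descent} applies, and gives a neighbor $\gamma'$ with $|\gamma'|<|\gamma|$. Since $\gamma'\in\Box(\gamma)$, it is a nonnegative combination of the $u_s$ and $v_s$ with $s\ge|\gamma|+1\geq|\gamma'|+2$. So $\gamma'$ is good by induction. A maximal cone containing $\gamma$ and $\gamma'$ is then a cluster cone. As the link of $\gamma$ is connected, $\gamma$ is good. This proves the claim.

Now let $N$ be real and simple. Take $p$ as in Lemma \ref{lem:asymptotic}, and take $r$ as in that lemma for $k=p+2$. By Theorem \ref{thm:rigid}, $\bar g(N(r))$ lies in the relative interior of a cone $\sigma$ of $\Sigma(J)$. It is a combination of the generators of $\sigma$ with positive integer coefficients.

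Each of the two Kronecker projections of $\sigma$ lies in the smallest cone containing the projection of $\bar g(N(r))$. So the generators $\gamma$ of $\sigma$ are nonnegative combinations of the $u_s$ and $v_s$ with $s\ge p+2$, and they satisfy $|\gamma|\le p$. They are good by the claim, and hence $\sigma$ lies in a cluster cone. (This is trivially so if $\sigma=0$.)

By (T1) and Lemma \ref{lem:pointed}, $N(r)$ is a cluster monomial. So is $N$, by Lemma \ref{lem:twist}. The theorem now follows from Corollary \ref{cor:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
By Lemma \ref{lem:twist} we may assume that the six sheaves are the $D[b,b]$ with $1\le b\le6$. Under the isomorphism of \cite{FF}, simple objects correspond to elements of the localized dual canonical basis, and these six sheaves correspond to the first six dual root vectors. They generate the quantum unipotent subgroup attached to $(s_0s_1)^3$, which is spanned by dual canonical basis elements \cite{Kim}. This subalgebra with its basis, and its elements $X_1,\dots,X_6$, do not depend on $n\geq3$.

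A real simple subquotient therefore has the class of a real simple object of $\cC_3$. By Theorem \ref{thm:main}, it is a Laurent monomial in a cluster obtained from $X$ by mutating at $1,\dots,4$. These mutations involve only the first six variables, so they give clusters of $K_n$ as well. The unfrozen exponents are nonnegative, as in the proof of Corollary \ref{cor:reduction}.
\end{proof}

\begin{Remark}\label{rem:acyclic}
The quiver for $GL_3$ contains the wild subquiver $\bullet\rightrightarrows\bullet\to\bullet$, so it is mutation infinite. Up to frozen variables, its Donaldson--Thomas transformation takes $\cP_{k,\ell}$ to $\cP_{3-k,\ell-3}$ \cite[Sections 3.3, 6.3]{CW}. By Lemma \ref{lem:uv}, $g$-vectors grow linearly under the iterates of its inverse. For a wild acyclic quiver this transformation is induced by the Auslander--Reiten translation, and the growth is exponential. So the quiver is not of acyclic type.
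\end{Remark}

\end{document}
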